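\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\BS}{BS}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[On Baumslag--Solitar groups in abstract commensurators]{On Baumslag--Solitar groups in abstract commensurators of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bou-Rabee and Studenmund showed, with computer assistance, that the abstract commensurator of a surface group contains $\BS(1,n)$ for every $n>1$, as well as a quotient of $\BS(2,3)$ that is not residually finite. We give a one-page proof by hand that treats free groups and closed surface groups together. It uses a single explicit automorphism of each cyclic cover.

A modification of the construction embeds $\BS(m,n)$ itself, for all $m,n\geq 2$. This answers a question of Bou-Rabee and Young.
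\end{abstract}

\maketitle

\section{Introduction}

Call two isomorphisms between finite-index subgroups of a group $G$ equivalent when they coincide on some subgroup of finite index. Composition makes the equivalence classes into a group $\Comm(G)$, the \emph{abstract commensurator} of $G$. Up to isomorphism, it is unchanged when $G$ is replaced by a finite-index subgroup.

This note has two aims. The first is a short proof of the main theorem of Bou-Rabee and Studenmund \cite{BRS}, which finds Baumslag--Solitar relations in abstract commensurators of surface groups. The second is to show that these relations can be realized faithfully.

\subsection{The main result}
Write $\BS(m,n)=\langle a,b : ab^ma^{-1}=b^n\rangle$. A \emph{surface group} will be the fundamental group of a connected surface of finite type and negative Euler characteristic.\footnote{The condition on the Euler characteristic is tacit in \cite{BRS}, and it is necessary. The remaining surfaces have abstract commensurator $\GL_k(\Q)$ with $k\leq 2$, and finitely generated linear groups are residually finite.} The surface may be non-orientable, and may have punctures or boundary.

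\begin{theorem}[{\cite[Theorem 1]{BRS}}] \label{thm:main}
For every surface group $\Gamma$, the group $\Comm(\Gamma)$ has a subgroup isomorphic to $\BS(1,n)$ for each $n>1$, and a subgroup that is a quotient of $\BS(2,3)$ and is not residually finite.
\end{theorem}

The whole proof is in \S\ref{sec:main}. Its idea is as follows. Let $A,B$ be the generators of one handle, and let $C$ be a generator outside that handle. In the $d$-fold cyclic cover that unwraps $A$, the elements $A^d$ and $B$ again span a handle. Turning this handle sends $A^d$ to $B^{-1}$ and moves none of the $d$ lifts of $C$. If we turn it in the double cover and turn it back in the triple cover, we send $A^2$ to $A^3$ while fixing both $C$ and $ACA^{-1}$. These three properties already rule out residual finiteness.

\subsection{On faithful images}
Theorem \ref{thm:main} does not say that $\BS(2,3)$ embeds. Bou-Rabee and Studenmund asked which abstract commensurators contain a non-residually finite Baumslag--Solitar group \cite[\S 6]{BRS}, and Bou-Rabee and Young recorded the case of a free group as open \cite[\S 1]{BRY}. We have not found an answer in the literature. In \S\ref{sec:faithful} we give one for all surface groups. That section is not needed for Theorem \ref{thm:main}.

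\begin{theorem} \label{thm:faithful}
For every surface group $\Gamma$ and all $m,n\geq 2$, the group $\BS(m,n)$ embeds in $\Comm(\Gamma)$.
\end{theorem}

\subsection{Historical remarks}
From \cite{BRS} we take the plan of sending $b$ to conjugation by $A$ and $a$ to a commensurator carrying $A^m$ to $A^n$. We also take the test element for $\BS(2,3)$ and the reduction used for $\BS(1,n)$. In \cite{BRS} the commensurator is an isomorphism between two covers with deck group $\Z/m\times\Z/n$. Free and closed surface groups are handled separately, and the test element is evaluated in GAP. The closed case requires matching two presentations on fourteen generators.

The closest later work is that of Bou-Rabee and Young \cite{BRY}. They treat free groups by hand, for all non-residually finite $\BS(m,n)$, by prescribing the isomorphism on a few members of a Schreier basis, chosen in pairs conjugate under powers of $A$. Our use of $C$ and $ACA^{-1}$ is in the same spirit. Their argument relies on the freedom to permute a free basis, and we know of no earlier computer-free proof for closed surfaces. The new point here is to factor the commensurator as a product of two automorphisms of cyclic covers, so that no two covers have to be matched.

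For a free group $F$, subgroups of $\Comm(F)$ generated by automorphisms of cyclic covers are studied by Barnea, Ershov, Le Boudec, Reid, Vannacci and Weigel \cite{BELRVW}, who find finitely generated infinite simple groups among them. The analysis of finite quotients of Baumslag--Solitar groups is classical; see \cite{BS,Meskin}. The proof of Theorem \ref{thm:faithful} is a ping-pong argument of the kind used by Farb and Franks \cite{FF} to make Baumslag--Solitar groups act faithfully on the line.

\section{Proof of Theorem \ref{thm:main}} \label{sec:main}

Put $[x,y]=xyx^{-1}y^{-1}$. Every surface group is commensurable with the free group of rank three or with the closed orientable surface group of genus two. We may therefore assume that
\[
\Gamma=\langle A,B,C,D : [A,B]=W\rangle, \qquad\text{where } W=D \text{ or } W=[D,C].
\]
Killing $B$ and $D$ maps $\Gamma$ onto the free group on $A$ and $C$. Hence $A$ has infinite order, $A$ does not commute with $C$, and $\Gamma$ is not virtually cyclic.

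Nontrivial elements of a surface group have cyclic centralizers \cite[Chapter 1]{FM}, so no such element centralizes a finite-index subgroup. Inner automorphisms thus embed $\Gamma$ in $\Comm(\Gamma)$, and we regard $\Gamma$ as a subgroup. If $\theta$ is an automorphism of a finite-index subgroup $K\leq\Gamma$, then in $\Comm(\Gamma)$ we have $\theta g\theta^{-1}=\theta(g)$ for all $g\in K$.

\subsection{The construction}
For $g\in\Gamma$ write $g_i=A^igA^{-i}$. For $d\geq1$, let $K_d$ be the kernel of the map $\Gamma\to\Z/d$ sending $A$ to $1$ and $B,C,D$ to $0$.

\begin{lemma} \label{lem:turn}
The group $K_d$ has an automorphism $\theta_d$ that sends $A^d$ to $B^{-1}$, sends $B$ to $BA^d$, and fixes $C_i$ and $D_i$ for $0\leq i<d$.
\end{lemma}

\begin{proof}
The defining relation of $\Gamma$ reads $ABA^{-1}=WB$. Apply the Reidemeister--Schreier method \cite[\S II.4]{LS} with transversal $1,A,\dots,A^{d-1}$. It presents $K_d$ with generators $A^d$ and $B_i,C_i,D_i$ for $0\leq i<d$, and with relations
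\[
B_{i+1}=W_iB_i \quad (0\leq i<d-1), \qquad A^dB_0A^{-d}=W_{d-1}B_{d-1}.
\]
Here $W_i$ is the word $W$ written in $C_i,D_i$. Eliminating $B_1,\dots,B_{d-1}$ leaves
\begin{equation} \label{eq:pres}
K_d=\big\langle A^d,\ B,\ C_i,\ D_i\ (0\leq i<d) \ :\ [A^d,B]=W_{d-1}\cdots W_0\big\rangle .
\end{equation}
The substitution $x\mapsto y^{-1}$, $y\mapsto yx$ is an automorphism of the free group on $x,y$, and it fixes $[x,y]$. Apply it to $(x,y)=(A^d,B)$.
\end{proof}

Given $m,n\geq 1$, set $\psi=\theta_n^{-1}\theta_m\in\Comm(\Gamma)$. Since $\theta_mA^m\theta_m^{-1}=B^{-1}=\theta_nA^n\theta_n^{-1}$, we have
\begin{equation} \label{eq:BS}
\psi A^m\psi^{-1}=A^n .
\end{equation}
So $a\mapsto\psi$, $b\mapsto A$ defines a homomorphism $\Phi\colon\BS(m,n)\to\Comm(\Gamma)$.

\subsection{The $\BS(1,n)$ case}
Let $m=1<n$. The rules $ab=b^na$ and $ba^{-1}=a^{-1}b^n$ put any element of $\BS(1,n)$ in the form $a^{-r}b^ta^s$, which is conjugate to $b^ta^k$ with $k=s-r$. Suppose that $\Phi(b^ta^k)=A^t\psi^k=1$. Then $\psi^{|k|}$ commutes with $A$, so $A^{n^{|k|}}=A$ by \eqref{eq:BS}. As $A$ has infinite order, we get $k=0$ and then $t=0$. Thus $\Phi$ is injective.

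\subsection{The $\BS(2,3)$ case}
Let $(m,n)=(2,3)$, let $H=\langle\psi,A\rangle$ be the image of $\Phi$, and put
\[
u=A^{-1}\cdot\psi A\psi^{-1}\in H .
\]
We show that $u^2$ and $A$ are distinct, but become equal in every finite quotient of $H$.

Both $\theta_2$ and $\theta_3$ commute with $C$ and with $ACA^{-1}$, and hence so does $\psi$. Therefore
\[
uCu^{-1}=A^{-1}\psi\,(ACA^{-1})\,\psi^{-1}A=C .
\]
So $u^2$ commutes with $C$. Since $A$ does not, $u^2\neq A$.

Now pass to a finite quotient of $H$, keeping the same letters. The subgroups $\langle A^2\rangle$ and $\langle A^3\rangle$ of the cyclic group $\langle A\rangle$ are conjugate by $\psi$, so they have the same order and coincide. They then contain $A^3A^{-2}$, so both equal $\langle A\rangle$. It follows that $\psi A\psi^{-1}$ is a power of $A$, and
\[
u^2=A^{-2}\cdot\psi A^2\psi^{-1}=A^{-2}A^3=A .
\]
Hence $H$ is not residually finite. \qed

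\section{Proof of Theorem \ref{thm:faithful}} \label{sec:faithful}

We keep the notation of \S\ref{sec:main}. We will multiply $\psi$ by two further automorphisms and then play ping-pong on a free group of infinite rank.

Let $N$ be the normal closure of $\{C,D\}$ in $\Gamma$, and let $R$ be that of $D$. They are also the normal closures in $K_d$ of $\{C_i,D_i : 0\leq i<d\}$ and $\{D_i : 0\leq i<d\}$, respectively. In particular $\theta_d$ preserves both.

\begin{lemma} \label{lem:push}
The group $K_d$ has an automorphism $\tau_d$ that fixes $A^d$ and $B$, preserves $N$ and $R$, and satisfies $\tau_d(C_i)\equiv C_0C_iC_0^{-1} \pmod R$ for $0\leq i<d$.
\end{lemma}

\begin{proof}
By \eqref{eq:pres}, an automorphism of the free group on the $C_i,D_i$ that fixes $W_{d-1}\cdots W_0$ induces an automorphism of $K_d$ fixing $A^d$ and $B$. If $W=D$, conjugate every $C_i$ by $C_0$ and fix every $D_i$.

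If $W=[D,C]$, we use a point-pushing map. Put
\[
h=W_{d-1}\cdots W_0\,C_0=(W_{d-1}\cdots W_1)(D_0C_0D_0^{-1}).
\]
For $\epsilon=\pm1$, consider the endomorphism
\[
C_0\mapsto C_0,\qquad D_0\mapsto h^{\epsilon}D_0C_0^{-\epsilon},\qquad
C_i\mapsto h^{\epsilon}C_ih^{-\epsilon},\qquad D_i\mapsto h^{\epsilon}D_ih^{-\epsilon}\quad(i\geq1).
\]
It conjugates both bracketed factors of $h$ by $h^\epsilon$, so it fixes $h$. The two endomorphisms are therefore mutually inverse, and they fix $hC_0^{-1}=W_{d-1}\cdots W_0$. Since $h\equiv C_0\pmod R$, both send each $C_i$ into $N$ and each $D_i$ into $R$. Take $\tau_d$ to be the one with $\epsilon=1$.
\end{proof}

\subsection{An action on a free group}
The quotient $\Gamma/R$ is the free product of $\langle A,B\rangle\cong\Z^2$ and $\langle C\rangle\cong\Z$. Its subgroup $F=N/R$ is the normal closure of $C$, so it is free on the \emph{letters}
\[
x_{p,q}=A^pB^q\,C\,B^{-q}A^{-p},\qquad (p,q)\in\Z^2 .
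\]
The elements $A$, $\theta_d$ and $\tau_d$ of $\Comm(\Gamma)$ normalize $N$ and $R$. Thus the group they generate acts on $F$ by conjugation.

Divide the letters into \emph{$d$-blocks} $\{x_{p,q},\dots,x_{p+d-1,q}\}$, where $d\mid p$, and call $x_{p,q}$ the \emph{leader} of its block. The $d$-blocks are the images in $F$ of the sets $g\{C_0,\dots,C_{d-1}\}g^{-1}$ with $g\in\langle A^d,B\rangle$. Lemmas \ref{lem:turn} and \ref{lem:push} therefore describe the action:
\begin{itemize}
\item $A$ sends $x_{p,q}$ to $x_{p+1,q}$;
\item $\theta_d$ permutes the letters;
\item $\tau_d$ conjugates each letter by the leader of its $d$-block.
\end{itemize}

Let $X$ be the set of nonempty reduced words in the letters and their inverses. Let $P_d\subset X$ consist of the words that begin with the inverse of the leader of a $d$-block. Let $Q_d\subset X$ consist of those that begin with such a leader. We claim that
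\begin{equation} \label{eq:ping}
\tau_d(X\smallsetminus P_d)\subseteq Q_d .
\end{equation}
Indeed, cut a word in $X\smallsetminus P_d$ into maximal subwords that each use a single block. Then $\tau_d$ sends each subword to a nontrivial word in the same block, so images of neighboring subwords do not cancel. Let $w$ be the first subword and $\ell$ the leader of its block. As $w$ does not begin with $\ell^{-1}$, the reduced form of $\ell w\ell^{-1}$ begins with $\ell$. This proves the claim.

\subsection{Ping-pong}
Let $m,n\geq2$, and set $\alpha=\tau_n\psi\tau_m$. By \eqref{eq:BS} and Lemma \ref{lem:push} we have $\alpha A^m\alpha^{-1}=A^n$. So $a\mapsto\alpha$, $b\mapsto A$ defines a homomorphism $\BS(m,n)\to\Comm(\Gamma)$, through which $\BS(m,n)$ acts on $X$. It suffices to show that this action is faithful.

Since $\psi$ permutes the letters, it maps $Q_m$ into $X\smallsetminus P_n$. Applying \eqref{eq:ping} twice gives $a(X\smallsetminus P_m)\subseteq Q_n$, or equivalently $a^{-1}(X\smallsetminus Q_n)\subseteq P_m$. With $Y_1=Q_n$ and $Y_{-1}=P_m$, this says that
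\[
a^{\epsilon}(X\smallsetminus Y_{-\epsilon})\subseteq Y_{\epsilon}\qquad(\epsilon=\pm1).
\]

Nonzero powers of $b$ move every letter. Write any other nontrivial element with as few occurrences of $a^{\pm1}$ as possible. After conjugating by a power of $b$, it takes the form
\[
g=b^{k_r}a^{\epsilon_r}\cdots b^{k_1}a^{\epsilon_1},\qquad r\geq1,\quad \epsilon_j=\pm1,
\]
with no subword $a^{-1}b^ka$ where $n\mid k$ and no subword $ab^ka^{-1}$ where $m\mid k$.

For $1\leq j<r$, the sets $b^{k_j}Y_{\epsilon_j}$ and $Y_{-\epsilon_{j+1}}$ are disjoint. If $\epsilon_{j+1}=\epsilon_j$, this is because words in one set begin with a letter and words in the other begin with the inverse of a letter. If $\epsilon_{j+1}=-\epsilon_j$, it is because $b^kQ_n\cap Q_n=\emptyset$ when $n\nmid k$, and $b^kP_m\cap P_m=\emptyset$ when $m\nmid k$. By induction,
\[
g(X\smallsetminus Y_{-\epsilon_1})\subseteq b^{k_r}Y_{\epsilon_r}.
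\]
If $g$ acted trivially, then $X$ would be the union of $Y_{-\epsilon_1}$ and $b^{k_r}Y_{\epsilon_r}$. But $m,n\geq2$, so each of these two sets contains at most one of the four words $x_{0,0}^{\pm1}$, $x_{1,0}^{\pm1}$. Hence $g$ acts nontrivially. \qed

\section{A parting question}

The automorphisms $\tau_d$ were introduced only to make the ping-pong work. Can they be omitted? That is, is the homomorphism $\Phi\colon\BS(2,3)\to\Comm(\Gamma)$ of \S\ref{sec:main} already injective?

\end{document}
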